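# A short proof of Baine's formula for the Jones–Wenzl idempotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baine expressed the coefficients of the Jones–Wenzl idempotent in terms of Kazhdan–Lusztig polynomials, using tilting objects and dualities in mixed Hecke categories. We prove his formula directly from the definition of the Kazhdan–Lusztig basis. The proof consists of a two-term computation in the Hecke algebra and a short induction in the Temperley–Lieb algebra.

## 1. Introduction

Let $W=S_n$, with length function $\ell$, identity $e$ and longest element $w_0$. Let $F\subset W$ be the set of fully commutative elements. It indexes the monomial, or diagram, basis $(u_x)$ of the Temperley–Lieb algebra $TL_n$ over $\mathbb Q(v)$. Put $[k]=(v^k-v^{-k})/(v-v^{-1})$ and $[n]!=[1][2]\cdots[n]$.

The Jones–Wenzl idempotent $j_n\in TL_n$ is characterised by two conditions: $j_nu_i=0$ for every generator $u_i$, and the coefficient of $1$ in $j_n$ is $1$. Let $h_{y,w}$ be the Kazhdan–Lusztig polynomials, normalised as in [So97].

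**Theorem** (Baine [Ba, Theorem 1]). *For $x\in F$, the coefficient of $u_x$ in $j_n$ is*

$$\frac{(-1)^{\ell(x)}}{[n]!}\sum_{y\in W}v^{-\ell(y)}h_{y,xw_0}. \tag{1}$$

*Equivalently, in terms of the graded ranks of the indecomposable Soergel modules $\check B_w$ in characteristic zero,*

$$j_n=\sum_{x\in F}(-1)^{\ell(x)}\,\frac{\operatorname{rk}^\bullet\check B_{xw_0}}{\operatorname{rk}^\bullet\check B_{w_0}}\,u_x. \tag{2}$$

### Previous work

Recursions for $j_n$ are due to Wenzl [We] and Frenkel–Khovanov [FK]. Other descriptions of its coefficients were given by Morrison [Mo], Brannan–Collins [BC] and Shigechi [Sh].

Baine's proof categorifies the antisymmetriser of the Hecke algebra by a tilting object in the mixed perverse Hecke category. He finds its composition factors using Ringel duality, together with Koszul duality or a graded Struktursatz. He then applies the projection theorem of Fan and Green [FG, §3.8]: the Kazhdan–Lusztig element $b_w$ maps to $u_w$ if $w\in F$, and to $0$ otherwise.

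I know of no other written proof. However, one can be assembled from the literature by expanding the antisymmetriser with the Kazhdan–Lusztig inversion formula [KL, Theorem 3.1] and then applying the projection theorem. I regard this as the simplest previously available route. Its work lies in the two quoted theorems.

- The inversion formula is proved in [KL] through identities for $R$-polynomials.
- For $w\in F$, the projection theorem has a concise proof by Green and Losonczy [GL00]. It uses four lemmas on reduced words, and their construction and identification of the canonical basis of $TL_n$ in [GL99].
- The vanishing for $w\notin F$ is a further statement, tied to Kazhdan–Lusztig cells; see [GL01].

### What is new

The contribution is a self-contained proof that quotes neither theorem. We consider one explicit tensor $\Omega$ and one linear equation for each simple reflection. These equations show both that $\Omega$ is bar-invariant and that it specialises to $[n]!\,j_n$. A congruence modulo $v$ then identifies the components of $\Omega$ as Kazhdan–Lusztig basis elements.

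From Kazhdan–Lusztig theory, the proof of (1) uses only the definition of the basis. It needs no categories, cells, $R$-polynomials, $\mu$-coefficients or Bruhat order. Soergel's character theorem enters only afterwards, as it does in [Ba], to rewrite (1) in the notation of (2).

Two ideas are borrowed. Deducing bar-invariance from uniqueness is modelled on the usual computation of $b_{w_0}$ in [So97, §2]. Lemma 2 uses the observation that a generator creates no loop if it is new or follows an adjacent generator. This comes from [GL00, §2.1]; see also [Gr, §3].

## 2. Definitions and standard facts

Let $A=\mathbb Z[v,v^{-1}]$. Tensor products of algebras are over $A$.

**Permutations.** We write $w$ as the word $w(1)\cdots w(n)$. Right multiplication by the simple reflection $s_i$ swaps the entries in positions $i$ and $i+1$. A permutation lies in $F$ exactly when it has no decreasing subsequence of length three [BJS, Theorem 2.1].

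**The Hecke algebra.** The $A$-algebra $H$ has basis $(\delta_w)_{w\in W}$. We have $\delta_x\delta_y=\delta_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$, and

$$\delta_s^{-1}=\delta_s+v-v^{-1}$$

for each simple reflection $s$.

The bar involution is the ring automorphism with $\bar v=v^{-1}$ and $\overline{\delta_s}=\delta_s^{-1}$. Thus $\overline{\delta_w}$ is $\delta_w$ plus a combination of $\delta_y$ with $\ell(y)<\ell(w)$. The Kazhdan–Lusztig element $b_w=\sum_y h_{y,w}\delta_y$ is defined as the unique bar-invariant element of

$$\delta_w+\sum_{y\in W}v\mathbb Z[v]\,\delta_y;$$

see [KL] and, for this formulation, [So97, Theorem 2.1]. For example, $b_s=\delta_s+v$.

**The Temperley–Lieb algebra.** Let $T$ be the $A$-algebra with generators $u_1,\dots,u_{n-1}$ and relations

$$u_i^2=[2]u_i,\qquad u_iu_{i\pm1}u_i=u_i,\qquad u_iu_j=u_ju_i\quad(|i-j|>1).$$

Then $TL_n=\mathbb Q(v)\otimes T$. For $x\in F$, let $u_x$ be the product of the generators along a reduced word for $x$. **For $w\notin F$ we put $u_w=0$.**

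The $u_x$ with $x\in F$ form an $A$-basis of $T$. They are the usual crossingless diagrams, multiplied by stacking, with each closed loop replaced by $[2]$; see [Ka, Fa]. We stack the left factor on top.

Say that a diagram $D$ has a *cap at $i$* if it joins its bottom points $i$ and $i+1$. In that case $Du_i=[2]D$. Otherwise no loop forms, and $Du_i$ is a single diagram with a cap at $i$. No diagram has caps at both $i$ and $i+1$.

The relations give an algebra homomorphism $\pi:H\to T$ with $\pi(b_s)=u_s$. Put $t_w=\pi(\delta_w)$, so that $t_s=u_s-v$.

Finally, $T$ has a ring involution that inverts $v$ and fixes every $u_i$, hence every $u_x$. Together with the bar involution of $H$, it defines a ring involution of $T\otimes H$. We call all of these bar.

## 3. Two lemmas

In the algebra $T\otimes H$, define

$$\Omega=\sum_{w\in W}(-1)^{\ell(w)}\,t_w\otimes\delta_{ww_0},\qquad K_s=u_s\otimes1+1\otimes b_s-[2].$$

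**Lemma 1.** *We have $K_s\Omega=0$ for every simple reflection $s$, and $\overline\Omega=\Omega$.*

*Proof.* Note that $K_s=t_s\otimes1+1\otimes\delta_s^{-1}$. If $\ell(sw)>\ell(w)$, then $\delta_{ww_0}=\delta_s\delta_{sww_0}$, so

$$\delta_s^{-1}\delta_{ww_0}=\delta_{sww_0},\qquad \delta_s^{-1}\delta_{sww_0}=\delta_{ww_0}+(v-v^{-1})\delta_{sww_0}.$$

Take any $X=\sum_wX_w\otimes\delta_{ww_0}$ with $X_w\in T$. Since $t_s+v-v^{-1}=t_s^{-1}$, we get

$$K_sX=\sum_{w:\ \ell(sw)>\ell(w)}\Big((t_sX_w+X_{sw})\otimes\delta_{ww_0}+(X_w+t_s^{-1}X_{sw})\otimes\delta_{sww_0}\Big).$$

So $K_sX=0$ exactly when $X_{sw}=-t_sX_w$ whenever $\ell(sw)>\ell(w)$. Hence $\Omega$ is the unique $X$ such that $X_e=1$ and $K_sX=0$ for all $s$.

Each $K_s$ is bar-invariant, so $K_s\overline\Omega=0$. The element $\delta_{w_0}$ occurs in $\overline{\delta_y}$ only for $y=w_0$, and then with coefficient $1$. Thus $(\overline\Omega)_e=1$, and uniqueness gives $\overline\Omega=\Omega$. ∎

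Let $L\subset T$ be the $\mathbb Z[v]$-span of the diagrams. For $X,Y\in T$, write $X\equiv Y$ if $X-Y\in vL$.

**Lemma 2.** *We have $t_w\equiv u_w$ for every $w\in W$.*

*Proof.* We use the following observation.

> $(*)$ If $X\equiv u_y$ and no diagram occurring in $X$ has a cap at $i$, then $Xu_i\equiv u_yu_i$.

Indeed, $X=\sum_D a_DD$ with $a_D\in\mathbb Z[v]$ and $u_y=\sum_D a_D(0)D$, and each $Du_i$ with $a_D\ne0$ is a single diagram.

We induct on $\ell(w)$, the case $w=e$ being trivial. The induction hypothesis gives in particular $vt_z\equiv0$ whenever $\ell(z)<\ell(w)$.

Let $m$ be the largest number moved by $w$, and let $i=w^{-1}(m)<m$ be its position. Put $s=s_i$, $y=ws$ and $p=w(i+1)$. Since $p<m$, we have $\ell(y)=\ell(w)-1$.

*Case 1: $i=m-1$.* Then $y\in S_{m-1}$, so $t_y$ is a polynomial in $u_1,\dots,u_{m-2}$. All its diagrams have a vertical $m$-th strand, and hence no cap at $i$. By $(*)$,

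$$t_w=t_yu_i-vt_y\equiv u_yu_i.$$

In the other cases $i\le m-2$, and the entries of $w$ in positions $i,i+1,i+2$ are $m,p,q$ with $q<m$. Put $r=s_{i+1}$. Let $z$ be obtained from $w$ by sorting these three entries into increasing order. Then $z$ is shortest in its coset $z\langle r,s\rangle$, so $t_zt_g=t_{zg}$ for $g\in\langle r,s\rangle$.

*Case 2: $p<q$.* Then $y=zr$ and $w=zrs$. Put

$$X=t_zu_{i+1}=t_y+vt_z\equiv u_y.$$

Every diagram in $X$ has a cap at $i+1$, and hence none at $i$. By $(*)$,

$$t_w\equiv t_w+vt_{zr}+vt_{zs}+v^2t_z=Xu_i\equiv u_yu_i.$$

To finish Cases 1 and 2 we need $u_yu_i=u_w$. For this it suffices that $w\in F$ if and only if $y\in F$. The word $w$ arises from $y$ by changing the adjacent entries $p,m$ to $m,p$. So every decreasing triple of $y$ remains one in $w$. No larger entry precedes $m$, so any new decreasing triple has the form $m,p,k$. In Case 1 there is no such $k$, because all entries after $p$ exceed $m$. In Case 2 we would have $k<p<q$, and then $m,q,k$ is already a decreasing triple of $y$.

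*Case 3: $p>q$.* Then $w=zsrs$, and $u_w=0$ because $m,p,q$ is decreasing. Expanding a defining relation of $T$ gives

$$0=u_iu_{i+1}u_i-u_i=t_{srs}+v(t_{sr}+t_{rs})+v^2(t_s+t_r)+v^3.$$

Multiply on the left by $t_z$. The first term becomes $t_w$, and the others lie in $vL$ by induction. Hence $t_w\equiv0$. ∎

## 4. Proof of the theorem

Expand the first tensor factor of $\Omega$ in the diagram basis:

$$\Omega=\sum_{x\in F}(-1)^{\ell(x)}\,u_x\otimes c_x,\qquad c_x\in H.$$

By Lemma 1, each $c_x$ is bar-invariant. By Lemma 2, $c_x\in\delta_{xw_0}+\sum_yv\mathbb Z[v]\delta_y$. These two properties define $b_{xw_0}$. Therefore

$$\Omega=\sum_{x\in F}(-1)^{\ell(x)}\,u_x\otimes b_{xw_0}. \tag{3}$$

Let $\chi:H\to A$ be the algebra homomorphism with $\chi(\delta_y)=v^{-\ell(y)}$. Then $\chi(b_w)=\sum_yv^{-\ell(y)}h_{y,w}$, and in particular $\chi(b_s)=[2]$. The algebra homomorphism $\mathrm{id}\otimes\chi:T\otimes H\to T$ sends $K_s$ to $u_s$, and it sends $\Omega$ to

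$$J=\sum_{w\in W}(-1)^{\ell(w)}v^{\ell(w)-\ell(w_0)}\,t_w=\sum_{x\in F}(-1)^{\ell(x)}\chi(b_{xw_0})\,u_x. \tag{4}$$

Lemma 1 therefore gives $u_sJ=0$ for all $s$.

The coefficient of $1$ in $t_w$ is $(-v)^{\ell(w)}$, since the non-identity diagrams span an ideal. So the coefficient of $1$ in $J$ is

$$\chi(b_{w_0})=\sum_{w\in W}v^{2\ell(w)-\ell(w_0)}=[n]!, \tag{5}$$

by the usual count of permutations by inversions.

For $x\in F\setminus\{e\}$, the monomial $u_x$ begins and ends with a generator, so $j_nu_x=0$ and $u_xJ=0$. Expanding first the left factor of $j_nJ$, and then the right factor, gives

$$J=j_nJ=[n]!\,j_n.$$

Together with (4), this proves (1).

**Translation into (2).** As in [Ba], we work with the Langlands dual of a root realisation in characteristic zero, or of the geometric realisation. This is again a realisation of the same kind. Soergel's character theorem [So90, So92, EW] identifies the split Grothendieck ring of its Soergel bimodules with $H$. The grading shift corresponds to $v$, and the indecomposable bimodule indexed by $w$ corresponds to $b_w$.

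Soergel bimodules are graded free on each side. Hence graded rank, normalised so that the shift multiplies it by $v$, is an $A$-algebra homomorphism $H\to A$. It sends each generator $b_s$ to $[2]$, so it equals $\chi$. The graded rank of a Soergel module over the ground field equals that of the corresponding bimodule over the polynomial ring. Thus

$$\operatorname{rk}^\bullet\check B_w=\chi(b_w).$$

The opposite grading convention gives the same value, because $\chi$ commutes with bar and $\overline{b_w}=b_w$. By (5), formulas (1) and (2) are the same statement. ∎

## 5. Remarks

Nothing in this section is needed above.

**The projection theorem.** Lemma 2 also gives both halves of the Fan–Green theorem at once. We have $\pi(b_w)\equiv t_w\equiv u_w$, and $\pi$ commutes with bar. So $\pi(b_w)-u_w$ is a bar-invariant element of $vL$, and is therefore zero.

**Identity (3).** This says that the coefficient of $u_x$ in $t_w$ is $(-1)^{\ell(w)+\ell(x)}h_{ww_0,xw_0}$. It also follows from the inversion formula and the projection theorem together, so only its direct proof is claimed as new. At $v=1$ it is the theorem of Rhoades and Skandera [RS] that Temperley–Lieb immanants are Kazhdan–Lusztig immanants, which they deduced from [FG].

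**Other types.** Let $W$ be any finite Coxeter group. Lemma 1 and its proof hold with $T,t_w,u_s$ replaced by $H,\delta_w,b_s$. The analogue of Lemma 2 is $\delta_w\in b_w+\sum_xv\mathbb Z[v]b_x$, which follows by inverting a unitriangular matrix. The proof of (3) then gives the inversion formula, and applying $\mathrm{id}\otimes\chi$ yields

$$\sum_{w\in W}(-1)^{\ell(w)}v^{\ell(w)-\ell(w_0)}\delta_w=\sum_{x\in W}(-1)^{\ell(x)}\chi(b_{xw_0})\,b_x.$$

Dividing by $\chi(b_{w_0})$ gives Baine's formula for the antisymmetriser idempotent. His formula for generalised Jones–Wenzl idempotents is its image in the generalised Temperley–Lieb algebra. Outside type $A$, that last step uses the same known fact that he quotes: in types $B$, $C$, $F_4$, $H_3$, $H_4$ and $I_2(m)$, the element $b_x$ maps to the corresponding canonical basis element if $x$ is fully commutative, and to zero otherwise [GL00, GL01].
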